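\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{cite}
\def \beq{\begin{equation}}
\def \eeq{\end{equation}}
\def \one{{\bf 1}}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\centerline{\bf Dimuon asymmetry in $\bar p p$ interactions with arbitrary
backgrounds}
\bigskip
\begin{quote}
The like-sign dimuon charge asymmetry reported by the D0 Collaboration is
obtained by subtracting measured backgrounds. Gronau and Rosner showed that no
common rescaling of the kaon background removes it for all selections of muon
impact parameter (IP). We let every background vary in size, IP shape and
charge dependence, and find the necessary and sufficient condition for nearly
charge-symmetric counts to be compatible with CP symmetry. With $k$ single-muon
samples and no more muon sources than bins, it consists of $k(k+1)/2$ exact sum
rules among raw counts. D0 has $k=1$, and its 9 fb$^{-1}$ data obey the one sum
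rule within $1.6\sigma$. We exhibit two CP-symmetric models which fit the raw
asymmetries. Thus IP selections do not make the evidence independent of the
auxiliary measurements. We then show how a complete set of single-muon samples
removes the background exactly, with no knowledge of fractions, efficiencies or
templates.
\end{quote}

\leftline{\qquad PACS codes: 11.30.Er, 13.20.He, 14.40.Nd}

\section{Introduction}

The D0 Collaboration has found more $\mu^-\mu^-$ pairs, relative to
$\mu^+\mu^+$ pairs, than the standard model predicts \cite{D010,D011}. The
effect appears after subtracting a positive asymmetry due to kaons and a
negative one due to muon detection. Gronau and Rosner proposed checking its
origin with restrictions on impact parameter \cite{GR10}. They later multiplied
the kaon term by a factor $\lambda$ \cite{GR11}. The choice $\lambda\simeq2/3$
removes the dimuon signal at small IP, but leaves one at large IP and moves the
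inclusive muon asymmetry $6\sigma$ away from zero.

The final D0 analysis \cite{D014} used three IP ranges and all six classes of
pairs. Including the interference effect of Ref.\ \cite{BH}, it found a
deviation of $3.6\sigma$. Exclusive measurements by LHCb show no CP violation
in $B_{(s)}$ mixing \cite{LHCb}. Hoeneisen has argued that the inclusive
asymmetry limits even backgrounds which nobody has thought of, and that it is
hard to conceive of one which accounts for both samples \cite{Hoen}. All the
D0 background studies just mentioned use measured hadron fractions and
asymmetries as input. Here we determine what the counts imply with no such
input, and what further counts would make it unnecessary.

Using single leptons to constrain a detector asymmetry is familiar, from the D0
combination $A-\alpha a$ \cite{D011} and from BaBar \cite{BaBar}. Our sum rules
extend the relation $A=2a$, valid for one source, to any number of unidentified
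sources. The completeness proof is a local form of Witt's extension theorem
\cite{Witt}. Matrix combinations which cancel an unknown response are used in
quantum tomography \cite{JvE}. The weights of Section \ref{sec:weights} and the
product form of their bias adapt the statistical method of proxy variables
\cite{proxy,Cui} to pairs of tracks. We have not found the sum rules, their
completeness, or this way of subtracting the background in the literature on
charge asymmetries.

In Section \ref{sec:sources} we state our assumptions. Section \ref{sec:rules}
derives the sum rules and proves that there are no others, and Section
\ref{sec:os} adds opposite-sign pairs. The D0 counts are examined in Section
\ref{sec:data}. Section \ref{sec:weights} gives the subtraction which needs no
background measurement, while Section \ref{sec:conc} concludes.

\section{IP CLASSES AND MUON SOURCES}
\label{sec:sources}

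Let each muon candidate fall in one of $m$ bins of IP, or of any other quantity
measured for a single track. Like-sign events define symmetric $m\times m$
matrices $N^\pm$, in which each $\mu^\pm\mu^\pm$ event is entered once for each
ordering of its muons. We allow $k$ single-muon samples, whose counts form the
columns of $m\times k$ matrices $n^\pm$. All counts are expectation values
until we turn to data.

Candidates arise from $r$ sources $x$, such as $b$ decays, kaons and pions,
which need not be identified. Let $M^\pm_{ix}\ge0$ be the probability that a
particle from source $x$ with charge $\pm$ is accepted in bin $i$. We assume
that this probability is the same in all samples, and that the two candidates
in a pair are detected independently once their sources are given. Then
\beq \label{eqn:model}
n^\pm=M^\pm y^\pm~,\qquad N^\pm=M^\pm Y^\pm (M^\pm)^T~,
\eeq
where $y^\pm$ and $Y^\pm$ are the nonnegative yields of single particles and of
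pairs. For a $\bar pp$ initial state and a symmetric range of rapidity, CP
symmetry means
\beq \label{eqn:cp}
y^+=y^-\equiv y~,\qquad Y^+=Y^-\equiv Y~.
\eeq
No relation between $M^+$ and $M^-$ is assumed. The matrix $Y$ need not
factorize or be related to $y$. The rescaling of Ref.\ \cite{GR11} changes one
asymmetry in $M^\pm$ and keeps everything else at the D0 values. We shall leave
all of $M^\pm$, $y$ and $Y$ free.

For a single IP cut there are three classes of pairs, which we label $<<$, $<>$
and $>>$ as in Ref.\ \cite{GR11}. The charge-summed matrix is
\beq \label{eqn:N}
N=\begin{pmatrix}2N^{<<}&N^{<>}\\ N^{<>}&2N^{>>}\end{pmatrix}~.
\eeq
The estimate $N^{<>}=2(N^{<<}N^{>>})^{1/2}$ of Ref.\ \cite{GR11} amounts to
$\det N=0$, as for a single source. At 120 $\mu$m it gives $2.856\times10^6$
events, whereas subtraction from the total gives $2.448\times10^6$. The 7\%
excess in the total noted there thus reflects the correlation between the two
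IP values, seen directly in Ref.\ \cite{D014}. It makes $N$ invertible, which
is what we shall need.

\section{SUM RULES FOR ARBITRARY BACKGROUNDS}
\label{sec:rules}

In this Section we find all relations among the counts which follow from Eqs.\
(\ref{eqn:model}) and (\ref{eqn:cp}). Define the symmetric $k\times k$ matrices
\beq
I^\pm\equiv(n^\pm)^T(N^\pm)^{-1}n^\pm~.
\eeq

{\it If $r\le m$ and $N^\pm$ are invertible, CP symmetry implies}
\beq \label{eqn:rule}
I^+=I^-
\eeq
{\it for any backgrounds, to all orders in their asymmetries.}

Indeed, $N^\pm$ can have rank $m$ only if $r=m$ and both $M^\pm$ and $Y^\pm$
are invertible. Substituting Eq.\ (\ref{eqn:model}), the responses cancel:
\beq
I^\pm=(y^\pm)^T(Y^\pm)^{-1}y^\pm~.
\eeq
Equation (\ref{eqn:cp}) then gives Eq.\ (\ref{eqn:rule}). If there are fewer
sources than bins, one first merges bins. For $m=k=1$ the sum rule reads
$N^+/(n^+)^2=N^-/(n^-)^2$, or $A=2a$ to first order.

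The converse holds for small asymmetries. Consider any charge-symmetric
reference point $N^\pm=N_0$, $n^\pm=n_0$ with positive entries, at which $N_0$
and $I_0=n_0^TN_0^{-1}n_0$ are invertible.

{\it In a neighborhood of this point, every set of counts obeying Eq.\
(\ref{eqn:rule}) is reproduced exactly by a CP-symmetric model with $m$
sources, nonnegative yields and nonnegative probabilities.}

We use the following fact. If $W$ and $KW$ are symmetric, then $KW=WK^T$, and
hence
\beq \label{eqn:poly}
f(K)\,W=W f(K)^T
\eeq
for any polynomial $f$. This includes the principal square root of $K$ and its
inverse, which are polynomials in $K$.

We first construct a matrix $G$ such that
\beq \label{eqn:G}
n^+=G\,n^-~,\qquad N^+=G\,N^-G^T~.
\eeq
Write $B^\pm=(N^\pm)^{-1}$. Let the $m-k$ columns of $Z_0$ be a basis of the
solutions of $n_0^TN_0^{-1}z=0$. Since $I_0$ is invertible, so are the square
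matrices $(n_0,Z_0)$ and $Z_0^TN_0^{-1}Z_0$. Near the reference point we may
therefore define
\beq
Z^\pm=Z_0-n^\pm(I^\pm)^{-1}(n^\pm)^TB^\pm Z_0~,\qquad
W^\pm=(Z^\pm)^TB^\pm Z^\pm~,
\eeq
and $L=[W^+(W^-)^{-1}]^{1/2}$. By construction $(n^\pm)^TB^\pm Z^\pm=0$, and
Eq.\ (\ref{eqn:poly}) gives $LW^-L^T=L^2W^-=W^+$. The square matrices
$E^+=(n^+,Z^+)$ and $E^-=(n^-,Z^-L^T)$ thus satisfy
\beq \label{eqn:gram}
(E^\pm)^TB^\pm E^\pm=\begin{pmatrix}I^\pm&0\\0&W^+\end{pmatrix}~.
\eeq
Set $G=E^+(E^-)^{-1}$, so that $Gn^-=n^+$. When $I^+=I^-$, Eq.\
(\ref{eqn:gram}) gives $G^TB^+G=B^-$, which is the second relation in Eq.\
(\ref{eqn:G}). The matrix $G$ depends continuously on the counts and equals the
identity at the reference point.

Next let $J$ be the matrix with all entries equal to one, and choose
\beq \label{eqn:build}
\begin{aligned}
M^-&=\kappa\,(1+\eta J)~,& M^+&=GM^-~,\\
y&=(M^-)^{-1}n^-~,& Y&=(M^-)^{-1}N^-[(M^-)^{-1}]^T~.
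\end{aligned}
\eeq
Equations (\ref{eqn:model}) and (\ref{eqn:cp}) follow from Eq.\ (\ref{eqn:G}).
Fix $\eta>0$ small enough that $y$ and $Y$ have positive entries at the
reference point. Fix $\kappa>0$ small enough that the columns of $M^-$ sum to
less than one. By continuity, throughout some neighborhood $y$, $Y$ and $M^+$
have positive entries and the columns of $M^+$ sum to less than one. This
proves the converse.

The $k(k+1)/2$ relations (\ref{eqn:rule}) are independent. To see this, note
that $n^+\to n^+(1+X)$ changes $I^+$ at first order by $X^TI^++I^+X$, which is
an arbitrary symmetric matrix. Three cases are of particular interest.

(i) With no single-muon sample ($k=0$) there is no relation. Any small pattern
of like-sign asymmetries can be due to backgrounds, however finely IP is
binned.

(ii) With one inclusive sample there is exactly one relation, for any $m$. Even
this is lost if there are $m+1$ sources. In that case fit $N^\pm$ as in (i),
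and assign the first $m$ sources the single-muon yields
$y=\frac12(M^-)^{-1}n^-$. The remainders $n^\pm-M^\pm y$ are positive. They can
be attributed to one further source, absent from pairs, with equal yields for
the two charges and responses proportional to these remainders.

(iii) With $k=m$, Eq.\ (\ref{eqn:rule}) is equivalent to $N^+=GN^-G^T$ with
$G=n^+(n^-)^{-1}$. Every class of like-sign pairs then supplies its own
background-free test.

\section{OPPOSITE-SIGN PAIRS}
\label{sec:os}

D0 also recorded $2.2\times10^7$ opposite-sign pairs \cite{Garb}. Let $C_{ij}$
count those with the $\mu^+$ in bin $i$ and the $\mu^-$ in bin $j$. Then
$C=M^+U(M^-)^T$, and CP symmetry requires the yields to obey $U=U^T$. Define,
from dimuon counts only,
\beq \label{eqn:polar}
K=C\,(N^-)^{-1}C^T(N^+)^{-1}~,\qquad G=K^{-1/2}\,C\,(N^-)^{-1}~.
\eeq
We take $r=m$ and assume that the eigenvalues of $UY^{-1}$ have positive real
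parts. This holds, for example, when $U$ and $Y$ are positive definite.

{\it CP symmetry implies the $mk$ sum rules $n^+=Gn^-$, and near a
charge-symmetric point there are no others. In particular, dimuon counts of
both signs imply no relation by themselves.}

Under CP symmetry one has $K=M^+(UY^{-1})^2(M^+)^{-1}$, whose principal root is
$M^+UY^{-1}(M^+)^{-1}$. Also $C(N^-)^{-1}=M^+UY^{-1}(M^-)^{-1}$. Therefore
$G=M^+(M^-)^{-1}$ and $n^+=Gn^-$.

For the converse, extend the reference point by a symmetric $C_0$ with positive
entries, such that the eigenvalues of $C_0N_0^{-1}$ have positive real parts.
At this point Eq.\ (\ref{eqn:polar}) gives $G=1$. For arbitrary nearby counts
$KN^+=C(N^-)^{-1}C^T$ is symmetric, so Eq.\ (\ref{eqn:poly}) gives
\beq
\begin{aligned}
GN^-G^T&=K^{-1/2}KN^+(K^{-1/2})^T=N^+~,\\
CG^T&=KN^+(K^{-1/2})^T=K^{1/2}N^+~.
\end{aligned}
\eeq
The last matrix is symmetric, and hence so is $G^{-1}C$. If $n^+=Gn^-$, the
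model (\ref{eqn:build}) with $U=(M^-)^{-1}G^{-1}C\,[(M^-)^{-1}]^T$ reproduces
all the counts. Positivity follows as before.

\section{APPLICATION TO THE D0 COUNTS}
\label{sec:data}

We use the 9 fb$^{-1}$ data \cite{D011} studied in Ref.\ \cite{GR11}, with the
cut at 120 $\mu$m. The inputs are listed in Table \ref{tab:data}. The $<<$ and
$>>$ entries are those quoted in Ref.\ \cite{GR11}. The $<>$ entries follow by
subtraction from the total of $6.019\times10^6$ events with $A=0.126\%$. The
inclusive sample has $2.04\times10^9$ muons with $a=0.688\%$, and $a=-0.014\%$
above the cut \cite{Hoen}. For the fraction of inclusive muons above the cut we
take $\phi=0.174$, corresponding to $0.356\times10^9$ muons \cite{D011}. This
one input is quoted from memory, so we also show the effect of changing it.

\begin{table}
\caption{Raw asymmetries for an IP cut at 120 $\mu$m, with counting errors, and
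their values in two CP-symmetric models.
\label{tab:data}}
\begin{center}
\begin{tabular}{l c r r r} \hline \hline
Class & Size & Data (\%) & Model I & Model II \\ \hline
Single $<$ & $1-\phi$ & $+0.836\pm0.002$ & $+0.836$ & $+0.836$ \\
Single $>$ & $\phi$ & $-0.014\pm0.005$ & $-0.012$ & $-0.014$ \\
Pair $<<$ & $2.857\times10^6$ & $+0.555\pm0.060$ & $+0.604$ & $+0.589$ \\
Pair $<>$ & $2.448\times10^6$ & $-0.184\pm0.064$ & $-0.253$ & $-0.197$ \\
Pair $>>$ & $0.714\times10^6$ & $-0.529\pm0.120$ & $-0.434$ & $-0.260$ \\
\hline
$\chi^2$/d.o.f. & & & 2.6/1 & 5.4/2 \\ \hline \hline
\end{tabular}
\end{center}
\end{table}

Write $N^\pm_{ij}=\frac12N_{ij}(1\pm A_{ij})$ and
$n^\pm_i=\frac12n_i(1\pm a_i)$, and let $v=N^{-1}n$. Up to terms cubic in the
asymmetries,
\beq \label{eqn:lin}
\Sigma\equiv\frac12\ln\frac{I^-}{I^+}
=\frac{\sum_{ij}v_iv_jN_{ij}A_{ij}-2\sum_iv_in_ia_i}{n^Tv}~.
\eeq
The normalizations of $n$ and $N$ drop out. Taking $n=(0.826,0.174)^T$ and $N$
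from Eq.\ (\ref{eqn:N}) in units of $10^6$, we find $v=(0.3478,-0.4743)^T$ and
$n^Tv=0.2047$. Hence
\beq \label{eqn:num}
\begin{aligned}
\Sigma&=3.376A^{<<}-3.945A^{<>}+1.569A^{>>}-2.806\,a^<+0.806\,a^>\\
&=(-0.59\pm0.37)\%~.
\end{aligned}
\eeq
The only background-free combination of these five asymmetries is thus
$1.6\sigma$ from zero. For $\phi=0.15$ and $0.20$ one would have
$(-0.40\pm0.41)\%$ and $(-0.82\pm0.32)\%$.

The converse in Section \ref{sec:rules} is a local statement, so we confirm it
for these data by explicit construction. It suffices to use two sources whose
IP shapes do not depend on charge. Let source $x$ have asymmetry $a_x$ and
probability $p_x$ of lying above the cut:
\beq
M^\pm\propto P\begin{pmatrix}1\pm a_1&0\\0&1\pm a_2\end{pmatrix}~,\qquad
P=\begin{pmatrix}1-p_1&1-p_2\\p_1&p_2\end{pmatrix}~.
\eeq
Neglecting relative corrections of order $a_x^2$, the charge-summed counts fix
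$y=P^{-1}n$ and $Y=P^{-1}N(P^{-1})^T$. The predicted asymmetries are
\beq
n_ia_i=\sum_xP_{ix}\,a_x\,y_x~,\qquad
N_{ij}A_{ij}=\sum_{x,x'}P_{ix}P_{jx'}(a_x+a_{x'})Y_{xx'}~.
\eeq
Table \ref{tab:models} gives two choices of parameters, each with all yields
positive and each with a prompt and a displaced source. Their predictions
appear in Table \ref{tab:data}.

\begin{table}
\caption{Parameters of the CP-symmetric models. The last three columns give the
numbers of like-sign events from each pair of sources, in units of $10^6$.
\label{tab:models}}
\begin{center}
\begin{tabular}{c c c c c c c c c} \hline \hline
Model & $p_1$ & $p_2$ & $a_1$ (\%) & $a_2$ (\%) & $y_1$ & $Y_{11}/2$
 & $Y_{12}$ & $Y_{22}/2$ \\ \hline
I & 0.041 & 0.392 & 1.247 & $-0.228$ & 0.621 & 0.970 & 0.461 & 4.588 \\
II & 0.025 & 0.375 & 1.296 & $-0.132$ & 0.574 & 0.873 & 0.078 & 5.068 \\
\hline \hline
\end{tabular}
\end{center}
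\end{table}

In Model I all four parameters are free. Up to rounding, its $\chi^2$ is the
square of the deviation in Eq.\ (\ref{eqn:num}), and its $p$-value is 0.11. The
asymmetry of its displaced source is more negative than the muon detection
asymmetry $\Delta=(-0.132\pm0.019)\%$ which D0 measured with $J/\psi$ decays.

In Model II we impose $a_2=\Delta$, and the $p$-value is still 0.07. The excess
of the total dimuon asymmetry over $2\Delta$ is $0.433\%$, compared with
$A_{\rm bkg}-2\Delta=0.666\%$ in the D0 subtraction. The ratio, 0.65, is the
reduction sought in Ref.\ \cite{GR11}. Here it comes with an exact fit to both
inclusive asymmetries. The $6\sigma$ obstruction found there arises from
holding the relative compositions of the two samples fixed.

We do not propose either model as a description of the detector. Model I
conflicts with the $J/\psi$ measurement, and Model II with the kaon fractions
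measured using $K^*$ decays. They show that those measurements carry the
evidence, and that the inclusive asymmetry does not limit unforeseen
backgrounds in the dimuon sample.

Nor does Eq.\ (\ref{eqn:num}) count against a real signal. In Model I a true
asymmetry $A_{22}$ among displaced pairs would shift $\Sigma$ by only
$(P^Tv)_2^2\,Y_{22}A_{22}/n^Tv=0.03A_{22}$. Moreover, the two D0 samples have
different triggers and momentum spectra, so Eq.\ (\ref{eqn:model}) is
approximate for integrated counts. This would matter in interpreting a nonzero
$\Sigma$, but does not affect the existence of the two fits.

\section{REMOVING THE BACKGROUND WITHOUT MEASURING IT}
\label{sec:weights}

Sensitivity is restored in case (iii) of Section \ref{sec:rules}. Suppose there
are $m$ single-muon samples with $n^-$ invertible. Their compositions need not
be known. Give a negative muon in bin $i$ the weight $g_i$ which makes every
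one of these samples neutral:
\beq \label{eqn:g}
(n^-)^Tg=(n^+)^T\one~,\qquad \one=(1,\dots,1)^T~.
\eeq
Give each $\mu^-\mu^-$ event the product of its two weights. Let
$e=(M^+)^T\one$ be the vector of total efficiencies for positive particles.

{\it If $y^+=y^-$ and $r\le m$, the weighted asymmetry is exactly}
\beq \label{eqn:hat}
\hat A\equiv\frac{\one^TN^+\one-g^TN^-g}{\one^TN^+\one+g^TN^-g}
=\frac{e^T(Y^+-Y^-)\,e}{e^T(Y^++Y^-)\,e}~.
\eeq
{\it The same holds for any number of sources if $e=(M^-)^Th$ for some $h$.}

The right-hand side is the asymmetry which would be seen by a detector treating
both charges alike. To prove the statement, note that for $r\le m$ the
invertibility of $n^-$ implies that of $M^-$, so $h$ exists. Whenever it
exists, $(n^-)^Th=y^Te=(n^+)^T\one$. The solution of Eq.\ (\ref{eqn:g}) is
unique, so $g=h$ and $g^TN^-g=e^TY^-e$. Since $\one^TN^+\one=e^TY^+e$, Eq.\
(\ref{eqn:hat}) follows.

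We next drop both hypotheses and work to first order in the asymmetries. Let
$f_{ic}$ be the fraction of sample $c$ in bin $i$, and $F_i$ the number of
muons in that bin per dimuon event. Define $\omega_c$ by
\beq \label{eqn:omega}
\sum_cf_{ic}\,\omega_c=F_i~,
\eeq
so that $\sum_c\omega_c=2$. With $g_i=1+2\gamma_i$, Eq.\ (\ref{eqn:g}) becomes
$\sum_i\gamma_if_{ic}=a^{(c)}$, the raw asymmetry of sample $c$. Therefore
\beq \label{eqn:first}
\hat A=A-\sum_i\gamma_iF_i=A-\sum_c\omega_c\,a^{(c)}~.
\eeq

Let source $x$ have detection asymmetry $a_x$ and distribution $P_{ix}$ over
bins. Denote its fraction in sample $c$ by $f_{xc}$ and its number per dimuon
event by $F_x$. Then $A=A_{CP}+\sum_xF_xa_x$ and
$a^{(c)}=a^{(c)}_{CP}+\sum_xf_{xc}a_x$. The mismatch
$\rho_x=F_x-\sum_cf_{xc}\omega_c$ obeys $\sum_xP_{ix}\rho_x=0$ by Eq.\
(\ref{eqn:omega}). Thus, for any numbers $b_i$,
\beq \label{eqn:bias}
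\hat A=A_{CP}-\sum_c\omega_c\,a^{(c)}_{CP}
+\sum_x\rho_x\Big(a_x-\sum_ib_iP_{ix}\Big)~.
\eeq
The remaining background is a product of two imperfections. It vanishes if the
single-muon samples can reproduce the composition of the dimuon sample. It also
vanishes if the source asymmetries are a linear function of their bin
distributions. The second term is a true CP-violating effect and cannot fake a
signal. It can, however, cancel part of one if a single-muon sample is rich in
mixed $B$ decays.

For independent samples of $N_{\mu\mu}$ pairs and $n_c$ single muons,
fluctuations of $\omega_c$ in Eq.\ (\ref{eqn:first}) are multiplied by
asymmetries. To leading order the variance is then
\beq \label{eqn:var}
\sigma^2(\hat A)=\frac1{N_{\mu\mu}}+\sum_c\frac{\omega_c^2}{n_c}~.
\eeq
Consider the D0 value of $N_{\mu\mu}$ and two samples of at least $3\times10^8$
muons each, with $0\le\omega_c\le2$. Equation (\ref{eqn:var}) gives
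$\sigma\simeq0.042\%$ at most, against $0.041\%$ for the raw asymmetry. For
comparison, the total error is $0.084\%$ for the final D0 subtraction
\cite{Garb} and $0.056\%$ for the 9 fb$^{-1}$ combination $A-\alpha a$
\cite{Hoen}. Our figure is a statistical projection only. It includes neither
the residual bias nor the loss of signal in Eq.\ (\ref{eqn:bias}).

A natural choice is to let IP define the samples, and to take the bins from the
$\chi^2$ of the match between the central track and the muon system. Tightening
that cut from 12 to 4 lowers $a$ from $0.688\%$ to $0.325\%$ \cite{Hoen}, so
this variable does separate the sources. The weights should be found in each
cell of momentum and rapidity, with the same trigger requirement on every muon.
Kaons which decay inside the tracker should be counted as a separate source. To
our knowledge the required counts have not been published.

\section{CONCLUSIONS}
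\label{sec:conc}

We have extended the one-parameter test of Ref.\ \cite{GR11} to all backgrounds
which act independently on each muon. When sources do not outnumber bins, small
like-sign and inclusive asymmetries are compatible with CP symmetry if and only
if $I^+=I^-$. With one inclusive sample this is a single relation, however many
IP bins are used, and it disappears if there is one more source. Opposite-sign
pairs raise the number of relations to $m$, but dimuons alone provide none.

The 9 fb$^{-1}$ D0 counts obey the sum rule within $1.6\sigma$. A CP-symmetric
model with two sources fits them even when the measured muon detection
asymmetry is imposed. This does not refute the D0 result, whose auxiliary
measurements contradict our models. We have not evaluated the sum rule for the
final three-bin data. Effects in which the efficiency for a muon depends on
other particles in the event are also not covered in general.

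The dependence on measured fractions and asymmetries can be removed by dividing
the single muons into as many samples as there are bins. Equation
(\ref{eqn:hat}) then gives the dimuon asymmetry from raw counts, with the bias
and error given by Eqs.\ (\ref{eqn:bias}) and (\ref{eqn:var}). We recommend
this test for the existing D0 data, since it uses neither the $K^*$ nor the
$J/\psi$ calibration.

\end{document}
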